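\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\arcosh}{arcosh}
\numberwithin{equation}{section}

\title[Partition Jensen polynomials and RH]{Zeros of the partition Jensen polynomials and the Riemann Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The partition Jensen polynomial of degree $d$ and shift $n$ is known to have only real zeros when $n$ is large in terms of $d$. Here, we determine how its zeros are distributed when the degree is the large parameter. For $d\to\infty$ and $n=o(d^2)$, we show that they fill the complex plane with density $1/(2\pi|X|(1+|X|)^2)$, and that the distances between nearest neighbors obey an explicit limit law. We prove that the Riemann Hypothesis is equivalent to the statement that, for $n=0$, this law is approached at the rate $d^{-1/4+\epsilon}$. We also obtain a second criterion from the values of these polynomials on the unit circle, and a three-term expansion of their logarithmic Mahler measure.
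\end{abstract}

\maketitle

\section{Introduction}

The \textit{Jensen polynomial of degree $d$ and shift $n$} of a real sequence $a$ is
\[J^{d,n}_a(X):=\sum_{j=0}^d\binom dj a(n+j)X^j,\]
and it is called \textit{hyperbolic} when it has no non-real zeros. Interest in these polynomials goes back to P\'olya \cite{P}. He showed that the Riemann Hypothesis (RH) holds exactly when the unshifted Jensen polynomials built from the Taylor coefficients of Riemann's $\xi$-function are hyperbolic in every degree.

This paper concerns the polynomials $J_p^{d,n}(X)$, where $p(n)$ is the partition function. Griffin, Ono, Rolen, and Zagier \cite{GORZ} proved a conjecture of Chen, Jia, and Wang \cite{CJW} by showing that they are hyperbolic for all $n$ from some least value $N(d)$ onward. Larson and Wagner \cite{LW} found $N(3)$, $N(4)$, and $N(5)$, and showed that $N(d)\le(3d)^{24d}(50d)^{3d^2}$. These results, and the refinements in \cite{OS}, treat the range in which the zeros are modeled by those of Hermite polynomials.

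P\'olya's criterion concerns the opposite limit, in which the shift is fixed and the degree grows. Ono \cite{Ono} recently proved that almost all zeros are real in that limit for $\xi$. We show that for $p(n)$ almost none are real, and that the fine distribution of these non-real zeros is equivalent to RH.

Let $e(\theta):=e^{2\pi i\theta}$. For $r>0$, put
\[\varrho:=\frac r{1+r},\qquad R=R(r):=\frac{\pi\sqrt6\,d\varrho(1-\varrho)}{\sqrt{n+d\varrho}}.\]
We count zeros with multiplicity. If $X$ is a zero of $J_p^{d,n}$, let $\delta(X)$ be its distance to the nearest other zero, and define the \textit{normalized spacing}
\[S(X):=\frac{d\cdot\delta(X)}{(1+|X|)^2R(|X|)^{2/3}}.\]
For $n=0$ and $|X|\asymp1$, this measures $\delta(X)$ on the scale $d^{-2/3}$. Finally, define the probability density
\[P(v):=\frac{12}{\pi^2v}\left(\arsinh\frac1{2v^{3/2}}-\arcosh\max\left(1,\frac1{2v^{3/2}}\right)\right)\qquad(v>0).\]

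\begin{Thm}\label{law}
Suppose that $d\to\infty$ and $0\le n=o(d^2)$. Let $X=re(\theta)$ be a zero of $J_p^{d,n}$ chosen uniformly at random. Then the laws of $(r,\theta)\in(0,\infty)\times\mathbb R/\mathbb Z$ and of $(r,S(X))$ converge weakly to
\[\frac{dr}{(1+r)^2}\,d\theta\qquad\text{and}\qquad\frac{dr}{(1+r)^2}\,P(v)\,dv,\]
respectively. In particular, the proportion of real zeros tends to $0$.
\end{Thm}

Our main result relates the rate of convergence to the zeros of $\zeta(s)$. It and the theorem after it involve the constants
\[c_1:=\left(\frac6{\pi^2}\right)^{\frac14},\qquad c_2:=\frac{8\zeta(\frac12)}{9\zeta(\frac32)}\left(\frac{3\pi^2}4\right)^{\frac14},\qquad c_3:=\frac{9\sqrt3\,\Gamma(\frac13)^3}{8\pi^3}\left(\frac{3\pi^2}4\right)^{\frac13}.\]

\begin{Thm}\label{RH}
For $\frac12\le\sigma\le1$, the following are equivalent.
\begin{enumerate}
\item The function $\zeta(s)$ has no zeros with $\Re s>\sigma$.
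\item For every $\epsilon>0$ and every $f\in C_c^\infty((0,\infty)^2)$ whose support avoids the line $r=\frac12$, we have
\[\frac1d\sum_{J_p^{d,0}(X)=0}f(|X|,S(X))=\iint f(r,v)\frac{P(v)}{(1+r)^2}\,dr\,dv+O_{f,\epsilon}\left(d^{\frac{\sigma-2}6+\epsilon}\right).\]
\item For every $\epsilon>0$, we have
\[\int_0^1\log^+\left|\frac{J_p^{d,0}(e(\theta))}{2^d\,p(\lfloor d^{2/3}\rfloor)}\right|d\theta=c_1d^{\frac13}+c_2d^{\frac14}+O_\epsilon\left(d^{\frac\sigma6+\epsilon}\right).\]
\end{enumerate}
Thus RH is equivalent to \textup{(2)} with error $O(d^{-1/4+\epsilon})$, and to \textup{(3)} with error $O(d^{1/12+\epsilon})$.
\end{Thm}

\begin{rmk}
Statements (2) and (3) hold unconditionally with $\sigma=1$. The zero-free half-plane announced in \cite{OAI} would give them with $\sigma=7/8$; we do not use that result. The radius $\frac12$ is excluded because it is the critical point of $R(r)$ when $n=0$.
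\end{rmk}

The same methods determine the Mahler measure.

\begin{Thm}\label{mahler}
If $\frac12\le\sigma\le1$ and $\zeta(s)\neq0$ for $\Re s>\sigma$, then
\[\int_0^1\log|J_p^{d,0}(e(\theta))|\,d\theta=d\log2+c_3d^{\frac13}+c_2d^{\frac14}+O_\epsilon\left(d^{\frac\sigma6+\epsilon}\right).\]
\end{Thm}

The proofs start from Rademacher's series, which splits $J_p^{d,n}$ into one term for each fraction $h/k$ modulo $1$. In our range the number of competing terms is unbounded. We show that almost all zeros lie on curves along which the terms of two Farey neighbors $h/k$ and $h'/k'$ balance. The pairs which occur at radius $r$ are those with
\begin{equation}\label{active}
kk'|k-k'|<R(r)\le kk'(k+k').
\end{equation}
The zeta function enters through the coprimality of $k$ and $k'$.

Several of these ideas have precedents. Odlyzko \cite{Od} used Rademacher's series to study the differences $\pm J_p^{d,n}(-1)$ of $p(n)$. Boyer and Goh \cite{BG} found curves of zeros created by competing roots of unity for a different family of partition polynomials. Criteria for RH in terms of Farey fractions, closed horocycles, and smoothed totient sums are due to Franel \cite{F}, Zagier \cite{Z}, and Verjovsky \cite{V}, and our Mellin transform arguments follow the last two. The Dirichlet series in the proof of Theorem \ref{mahler} also arises from the Stern--Brocot recursion in work of Kalinin, Lupercio, and Shkolnikov \cite{KLS} on convex domains. To our knowledge, the zeros of $J_p^{d,n}$ have not previously been described in the range considered here.

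In Section 2 we approximate $\log|J_p^{d,n}|$ by an upper envelope of parabolas and determine that envelope. In Section 3 we locate the zeros and prove Theorem \ref{law}. Section 4 contains the proofs of Theorems \ref{RH} and \ref{mahler}.

\section{Rademacher's series and Farey fractions}

Write $J:=J_p^{d,n}$ and $X=e^z=re(\theta)$, where $z=x+2\pi i\theta$. Throughout, $r$ stays in a fixed compact subinterval of $(0,\infty)$, on which implied constants may depend. Set
\[c:=\frac{2\pi^2}3,\qquad w:=\left(\frac{n+d}{d^2}\right)^{1/4},\qquad D:=dw^4\ge1,\qquad L:=\log\frac1w.\]
The hypothesis of Theorem \ref{law} says that $w\to0$, and we always assume that $w$ is sufficiently small. Note that $\log d=\log D+4L\ll DL$. We also put
\[\Lambda:=2\pi^2d\varrho(1-\varrho)\asymp d,\qquad T:=1/R\asymp w^2,\]
so that $\Lambda T=\sqrt{c(n+d\varrho)}$. For a fraction $\gamma=h/k$ in lowest terms with $k\ge1$, let
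\[u_\gamma(\theta):=\frac Tk-(\theta-\gamma)^2,\qquad U_\gamma(z):=d\log(1+r)+\Lambda u_\gamma(\theta).\]
Let $u:=\sup_\gamma u_\gamma$ and $U:=\sup_\gamma U_\gamma$. Dirichlet's theorem gives a fraction with $k\le\sqrt{2/T}$ and $(\theta-\gamma)^2\le T/2k^2$. Hence
\begin{equation}\label{ubounds}
(T/2)^{3/2}\le u(\theta)\le T.
\end{equation}
The supremum is therefore attained. We call a fraction attaining it \textit{dominant}; such a fraction has $k\ll1/w$ and $|\theta-\gamma|\ll w$.

We use the exact formula of \cite{Rad}, with the Bessel function written as a power series.

\begin{Thm}[Rademacher]
There are roots of unity $\omega_{h,k}$, depending on $k$ and on $h$ modulo $k$, such that for all $m\ge1$,
\[p(m)=\sum_{k\ge1}\sum_{\substack{h\bmod k\\(h,k)=1}}\omega_{h,k}\,e(-hm/k)\,g_k(m-\tfrac1{24}),\]
where
\[g_k(y):=\frac{2\pi(\pi/12)^{3/2}}{k^{5/2}}\sum_{\nu\ge0}\frac{(cy/4k^2)^\nu}{\nu!\,\Gamma(\nu+\frac52)}.\]
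\end{Thm}

The contribution of $\gamma=h/k$ to $J(e^z)$ is
\[J_\gamma(z):=\omega_{h,k}\,e(-n\gamma)\sum_{j=0}^d\binom djg_k(n+j-\tfrac1{24})\,Y^j,\qquad Y:=e^{z-2\pi i\gamma}.\]

\begin{Lemma}\label{terms}
Fix a sufficiently large constant $B$. Given $\theta_0$, let $\mathcal F$ be the set of fractions with $k\le B/w$ and $|\gamma-\theta_0|\le2Bw$. If $|\theta-\theta_0|\le Bw$, then $\mathcal F$ contains every fraction dominant at $z$, and for distinct $\gamma,\gamma'\in\mathcal F$ we have
\begin{align}
\Big|J(e^z)-\sum_{\beta\in\mathcal F}J_\beta(z)\Big|&\le\exp\left(U(z)-D/\sqrt w\right),\label{rest}\\
\log|J_\gamma(z)|&=U_\gamma(z)+O(DL),\label{size}\\
\frac{d}{dz}\log\frac{J_\gamma(z)}{J_{\gamma'}(z)}&=\frac{i\Lambda}\pi(\gamma'-\gamma)(1+O(w)).\label{deriv}
\end{align}
\end{Lemma}

\begin{proof}
The first claim follows from \eqref{ubounds}. By Hankel's formula for $1/\Gamma$, up to a constant factor of fixed modulus, $J_\gamma(z)$ equals
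\begin{equation}\label{hankel}
k^{-5/2}\int e^{\xi+(n-1/24)t}(1+Ye^t)^d\,\xi^{-5/2}\,d\xi,\qquad t:=\frac c{4k^2\xi}.
\end{equation}
The contour comes from $-\infty$ along the real axis, goes around a circle centered at $0$, and returns.

For $k\le B/w$, first take the radius $dw^2/k\ge1$. Then $(n+d)|t|\ll dw^2$ on the contour, so
\[J_\gamma(z)\ll(1+r)^d\exp\left(O(dw^2)-c'd\|\theta-\gamma\|^2\right).\]
Here $\|\cdot\|$ is the distance to $\mathbb Z$, and $c'>0$ and the implied constants are independent of $B$. The classes modulo $1$ with $k\le B/w$ which do not meet $\mathcal F$ thus contribute $O(w^{-2}(1+r)^d)$ when $B$ is large. Since $g_k(y)\ll k^{-5/2}\exp(\sqrt{c|y|}/k)$, truncating Rademacher's series at $k\le B/w$ gives $p(m)$ with error $\exp(O(dw^3/B))$ for $m\le n+d$. This holds trivially for $m=0$ as well. As $\Lambda u\gg dw^3=D/w$ by \eqref{ubounds}, we obtain \eqref{rest} for large $B$.

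Now suppose that $k\le B/w$ and $|\theta-\gamma|\le4Bw$. Put
\[\mathcal N:=n+\frac{dY}{1+Y},\qquad\xi_0:=\frac{\sqrt{c\mathcal N}}{2k}.\]
Then $|\mathcal N|\asymp n+d$, $\arg\xi_0\ll w$, and $|\xi_0|\gg1/w$. Take the radius $|\xi_0|$ in \eqref{hankel}. We have $t\ll d^{-1/2}$, so Taylor's theorem puts the integrand in the form
\[(1+Y)^d\exp\left(\xi+\frac{\xi_0^2}\xi+b\,\frac{\xi_0^2}{\xi^2}+O(d^{-1/2})\right)\xi^{-5/2},\]
where $b=O(1)$ is independent of $\xi$. The two rays contribute $O(|1+Y|^d)$. On the circle $\xi=\xi_0e^{i\phi}$ we have $\xi+\xi_0^2/\xi=2\xi_0\cos\phi$. By Laplace's method, the integral is $(1+o(1))\,i\sqrt\pi\,\xi_0^{-2}e^{2\xi_0+b}(1+Y)^d$. Therefore
\begin{equation}\label{saddle}
J_\gamma(z)=\frac{A_\gamma(z)}{(n+d)\sqrt k}(1+Y)^d\exp\left(\frac{\sqrt{c\mathcal N}}k\right),\qquad|A_\gamma(z)|\asymp1,
\end{equation}
with $A_\gamma$ holomorphic. Expanding in $\theta-\gamma$ gives
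\begin{align*}
d\log|1+Y|&=d\log(1+r)-\Lambda(\theta-\gamma)^2+O(D),\\
\Re\sqrt{c\mathcal N}&=\Lambda T+O(D),
\end{align*}
and \eqref{size} follows.

The harmonic function $\log|A_\gamma|$ is bounded, so $(\log A_\gamma)'\ll1/w$ for $|\theta-\gamma|\le3Bw$. The first two $z$-derivatives of $\sqrt{\mathcal N}$ are $O(\sqrt d)$. By \eqref{saddle}, the left side of \eqref{deriv} is therefore
\[\frac{i\Lambda}\pi(\gamma'-\gamma)(1+O(w))+O\left(\sqrt d\left|\frac1k-\frac1{k'}\right|+\sqrt d\,|\gamma-\gamma'|+\frac1w\right),\]
where $k'$ is the denominator of $\gamma'$. Since $|\gamma-\gamma'|\ge1/kk'\gg w^2$, the last error is $\ll(\sqrt d/w+w^{-3})|\gamma-\gamma'|\ll dw|\gamma-\gamma'|$.
\end{proof}

Next we show that cancellation among the terms has little effect on average.

\begin{Lemma}\label{mean}
We have
\[\int_0^1\big|\log|J(e^z)|-U(z)\big|\,d\theta\ll DL^{10}.\]
\end{Lemma}

\begin{proof}
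Fix $x_0$, and let $\gamma(\theta)$ be the least fraction dominant at $x_0+2\pi i\theta$. As $u_\beta-u_\gamma$ is affine in $\theta$ with slope $2(\beta-\gamma)$, the function $\gamma(\theta)$ is nondecreasing. Also, $\gamma(\theta)-\theta$ has period $1$. Let $z_0=x_0+2\pi i\theta_0$ and $\gamma=\gamma(\theta_0)$. In the range of Lemma \ref{terms},
\begin{equation}\label{radial}
\partial_x(U_\beta-U_\gamma)\ll dw^2\qquad(\beta\in\mathcal F).
\end{equation}

We first find a point near $z_0$ where $J$ is large. Put $\ell:=w^2L^5$, and consider
\[\mathcal I:=\int_{-L^3}^{L^3}\frac{J(e^z)}{J_\gamma(z)}e^{-Dt^2}dt,\qquad z=z_0+w^2L^2t.\]
For $\beta\in\mathcal F\setminus\{\gamma\}$, let $\lambda:=\Lambda(\gamma-\beta)w^2L^2/\pi$, evaluated at $x_0$. Then $DL^2\ll|\lambda|\ll DL^2/w$. For complex $t$ with $|t|\le2L^3$, \eqref{size} and \eqref{deriv} give
\[\log|J_\beta(z)/J_\gamma(z)|\le O(DL)-\lambda\Im t+O(w|\lambda t|).\]
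In the contribution of $J_\beta$ to $\mathcal I$, move the path to $\Im t=\operatorname{sgn}\lambda$. The integrand is at most $\exp(O(DL)-|\lambda|/2)$ there, and at most $\exp(O(DL^5)-DL^6)$ on the two vertical sides. There are $O(w^{-2})$ fractions $\beta$, so together they contribute $o(D^{-1/2})$. The same is true of the remainder in \eqref{rest}, because $U-U_\gamma\ll DL^5$ on the original path by \eqref{radial}. Hence $\mathcal I\sim\sqrt{\pi/D}$. It follows that $|J(e^{z_1})|\ge\frac12|J_\gamma(z_1)|$ at some point with $|z_1-z_0|\le\ell$.

Let $H$ be the affine function of $(x,\theta)$ tangent to $U_\gamma$ at $z_0$, and set
\[M(\theta_0):=DL^{10}+d\ell\big(\gamma(\theta_0+\ell)-\gamma(\theta_0-\ell)\big).\]
On the disc $|z-z_0|\le4\ell$ we have $U_\gamma-H\ll d\ell^2=DL^{10}$. We also have $U-U_\gamma\ll M(\theta_0)$, by \eqref{radial} and the slope computed above. The subharmonic function $\log|J(e^z)|-H(z)$ is thus at most $O(M(\theta_0))$ on the disc, and at least $-O(M(\theta_0))$ at $z_1$.

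By the Poisson--Jensen formula, its mean absolute value on the segment $[z_0-i\ell,z_0+i\ell]$ is $O(M(\theta_0))$. Indeed, the means of the Poisson and Green kernels of the disc over this segment are bounded by a constant times their values at $z_1$. The same bound then holds for $\log|J(e^z)|-U(z)$. Integrating over $\theta_0$ proves the lemma, since $\int_0^1M(\theta_0)\,d\theta_0=DL^{10}+2d\ell^2$.
\end{proof}

By Lemma \ref{mean} and \eqref{ubounds}, $\frac1d\log|J(X)|=\log(1+|X|)+O(w^2)$ in $L^1$ on compact subsets of $\mathbb C\setminus\{0\}$. Taking Laplacians shows that for $\chi\in C_c^\infty(\mathbb C\setminus\{0\})$,
\begin{equation}\label{global}
\frac1d\sum_{J(X)=0}\chi(X)=\int_0^\infty\!\!\int_0^1\chi(re(\theta))\,\frac{d\theta\,dr}{(1+r)^2}+O(w^2).
\end{equation}

It remains to determine the dominant fractions. Ordered pairs $(k,k')$ of coprime positive integers correspond bijectively to intervals $[\gamma,\gamma']=[h/k,h'/k']\subseteq[0,1]$ with $h'k-hk'=1$. Call the pair \textit{active} if \eqref{active} holds. Starting from $[0,1]$, split an interval at its mediant whenever $kk'(k+k')<R$. This quantity increases under splitting, and its value on the parent of $(k,k')$ is $kk'|k-k'|$. The process therefore ends with the active intervals, which consequently tile $[0,1]$.

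For an active pair, put $\Delta:=1/kk'$, $m:=\max(k,k')$, and
\[\theta^*:=\gamma+\frac{\Delta+T(k'-k)}2,\qquad\eta:=\min\left(\frac{T(k+k')}\Delta-1,\ 1-\frac{T|k-k'|}\Delta\right).\]
Then $\gamma<\theta^*<\gamma'$, $u_\gamma(\theta^*)=u_{\gamma'}(\theta^*)$, and $0\le\eta\le1$.

\begin{Lemma}\label{farey}
Suppose that $(k,k')$ is active and $|\theta-\theta^*|\le\eta/48m^2$. Then every fraction $\beta\ne\gamma,\gamma'$ satisfies
\[u_\beta(\theta)\le\min(u_\gamma(\theta),u_{\gamma'}(\theta))-\frac{\eta\Delta}{24m^2}.\]
Moreover, $u=\max(u_\gamma,u_{\gamma'})$ on $[\gamma,\gamma']$.
\end{Lemma}

\begin{proof}
Write $\beta=(ah+bh')/q$ in lowest terms, where $q=ak+bk'>0$ and $a,b$ are nonzero integers. Direct computation gives
\[E:=u_\gamma(\theta^*)-u_\beta(\theta^*)=\frac{(a+b-1)Tq-ab\Delta}{q^2}.\]
With $G:=\eta\Delta/4m^2$, we claim that
\begin{equation}\label{gap}
E\ge\frac G3\left(1+\frac{|\beta-\theta^*|}\Delta\right).
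\end{equation}

Suppose that $a,b>0$. Then $|\beta-\theta^*|\le\Delta$ and
\[\min(a,b)\le\frac q{k+k'}\le\max(a,b)\le a+b-1.\]
Hence
\[E\ge\frac{a+b-1}q\left(T-\frac\Delta{k+k'}\right)\ge\frac{\eta\Delta}{(k+k')^2}\ge G,\]
which suffices.

Otherwise, by symmetry, we may take $b<0<a$, so that $\beta<\gamma$. We have $(a+b-1)Tq\ge-|ab|(1-\eta)\Delta$. This is clear if $a+b\ge1$, and if $a+b\le0$ it follows from $q\le a(k-k')$ and $|a+b-1|\le|b|$. Thus
\[E\ge\eta|ab|\Delta/q^2=\eta(\gamma-\beta)(\gamma'-\beta).\]
If $q\le2m$, this gives $E\ge G$. If $q>2m$, then $E\ge T/k-T/q\ge T/2m\ge G$, as $T\ge\Delta/2m$. This proves \eqref{gap} when $|\beta-\theta^*|\le2\Delta$. When $|\beta-\theta^*|>2\Delta$, the last display gives $E\ge\eta\Delta|\beta-\theta^*|\ge4G|\beta-\theta^*|/\Delta$, and \eqref{gap} again follows.

The functions $u_\gamma-u_\beta$ and $u_{\gamma'}-u_\beta$ have slopes at most $2(\Delta+|\beta-\theta^*|)$ in absolute value. By \eqref{gap}, both are at least $G/6$ for $|\theta-\theta^*|\le G/12\Delta$, which is the first assertion. In particular, the common endpoint of two adjacent active intervals (modulo $1$) is dominant at both of their points $\theta^*$. Since differences of the $u_\beta$ are affine, it is dominant in between.
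\end{proof}

\section{Proof of Theorem \ref{law}}

We now locate all but $O(dwL^3)$ of the zeros in an annulus. This turns their spacing statistics into a sum over active pairs.

\begin{Lemma}\label{zeros}
Let $I\subset(0,\infty)$ be a fixed compact interval on which $|R'/R|\gg1$. Let $f$ be smooth, with compact support in the interior of $I\times(0,\infty)$. Then
\[\frac1d\sum_{J(X)=0}f(|X|,S(X))=\int_I\ \sum_{(k,k')\ \mathrm{active}}\frac{f(r,kk'R^{-2/3})}{kk'}\,\frac{dr}{(1+r)^2}+O(wL^3).\]
\end{Lemma}

\begin{proof}
Consider the pairs which are active somewhere on $I$. Apart from $(1,1)$, they satisfy $1\le\min(k,k',|k-k'|)\ll(wm)^{-2}$. So $m\ll1/w$, and each value of $m$ occurs $O((wm)^{-2})$ times. Summing over these pairs gives
\begin{equation}\label{count}
\sum1\le\sum m^2\ll w^{-3}\le dw.
\end{equation}

For each pair, let $I_{k,k'}$ be the set of $r\in I$ at which it is active with $\eta\ge\eta_0:=kk'm^2w^4L^3$. This is an interval, since $\eta$ is concave in $T$ and $T$ is monotone on $I$. At any other radius where the pair is active, one of $T(k+k')/\Delta$ and $T|k-k'|/\Delta$ is within $\eta_0$ of $1$. These radii have measure $O(\eta_0)$, and by \eqref{count},
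\begin{equation}\label{bad}
\sum\Delta\eta_0\ll wL^3.
\end{equation}

Let $W:=kk'w^4L^2\ll w^2L^2$, and consider the tube
\[\mathcal T:=\{z:\ r\in I_{k,k'},\ |\theta-\theta^*(r)|\le W\}.\]
Since $W\le\eta/m^2L$, Lemma \ref{farey} applies on $\mathcal T$. It shows that different tubes are disjoint in the $X$-plane, and that $U_\gamma-U_\beta\gg DL^3$ for $\beta\ne\gamma,\gamma'$. We also have
\[U_\gamma-U_{\gamma'}=-2\Lambda\Delta(\theta-\theta^*)\ll DL^2.\]
As $\log d\ll DL$, Lemma \ref{terms} now gives
\[J(e^z)-J_{\gamma'}(z)=J_\gamma(z)\left(1+O(d^{-2})\right).\]
This remains true within distance $1/d$ of $\mathcal T$, because such a displacement changes each $U_\beta$ with $\beta\in\mathcal F$ by $O(1)$. Define $F:=\log\big((J(e^z)-J_{\gamma'})/J_{\gamma'}\big)$ on $\mathcal T$. By Cauchy's estimate, \eqref{size}, and \eqref{deriv},
\[F'=\frac{i\Lambda\Delta}\pi(1+O(w)),\qquad\Re F=-2\Lambda\Delta(\theta-\theta^*)+O(DL).\]

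The zeros of $J(e^z)$ in $\mathcal T$ are the solutions of $e^F=-1$. The function $\Re F$ is strictly decreasing in $\theta$, and $\Lambda\Delta W\asymp DL^2$. So $\Re F=0$ defines a graph $\theta=\theta^*(r)+O(W/L)$ over $I_{k,k'}$, of slope $O(w)$. Along this graph, $\Im F$ has derivative $2\pi d\Delta(1+r)^{-2}(1+O(w))$ with respect to $r$. The zeros in $\mathcal T$ are therefore simple, and the distance between consecutive ones in the $X$-plane is
\[(1+r)^2\,\frac{kk'}d\,(1+O(w)).\]
This distance is $o(W)$, and $\theta^*(r)$ has bounded slope. Hence, with $O(1)$ exceptions at the ends of the graph, the nearest neighbor of each such zero is an adjacent zero in the same tube. Call these zeros \textit{regular}. They satisfy $S(X)=kk'R^{-2/3}(1+O(w))$.

The function $r\mapsto f(r,kk'R^{-2/3})$ has derivative $O(1)$, uniformly in the pair. The sum of $f(|X|,S(X))$ over the regular zeros in $\mathcal T$ is thus
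\[d\Delta\int_{I_{k,k'}}f(r,kk'R^{-2/3})\frac{dr}{(1+r)^2}+O\left(1+dw\Delta|I_{k,k'}|\right).\]
At each radius, the lengths $\Delta$ of the active intervals sum to $1$. Summing over the pairs and using \eqref{count} and \eqref{bad}, we obtain the asserted formula with the left side restricted to regular zeros.

Finally, choose a smooth $\chi\ge0$, supported in $I$, which equals $1$ on the projection of the support of $f$. The same count shows that the sum of $\chi(|X|)$ over regular zeros is $d\int\chi(r)(1+r)^{-2}dr+O(dwL^3)$. By \eqref{global}, so is the sum over all zeros. Only $O(dwL^3)$ zeros which are not regular can therefore contribute to the sum of $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{law}]
The first limit follows from \eqref{global}, since the limiting measure has mass $1$.

For the second, we may pass to a subsequence on which $n/(n+d)$ converges. Then $R'/R$ converges locally uniformly to a nonzero rational function of $r$. Lemma \ref{zeros} applies on any $I$ avoiding its finitely many zeros. For fixed $r$, the inner sum in that lemma is a Riemann sum over the points $(y_1,y_2)=R^{-1/3}(k,k')$ with $k,k'$ coprime. Its integrand is Riemann integrable and compactly supported in $(0,\infty)^2$. As $R\to\infty$, it converges boundedly to
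\begin{equation}\label{limit}
\frac6{\pi^2}\iint_{y_1y_2|y_1-y_2|<1\le y_1y_2(y_1+y_2)}f(r,y_1y_2)\frac{dy_1\,dy_2}{y_1y_2}=\int_0^\infty f(r,v)P(v)\,dv.
\end{equation}
To see the equality, put $y_1=\sqrt v\,e^{-\phi}$ and $y_2=\sqrt v\,e^\phi$. The measure becomes $v^{-1}dv\,d\phi$, and the region becomes $2|\sinh\phi|<v^{-3/2}\le2\cosh\phi$. The same substitution gives
\[\int_0^\infty P(v)\,dv=\frac8{\pi^2}\int_0^\infty\log\coth\phi\,d\phi=1.\]
So no mass is lost, and the convergence is weak.
\end{proof}

\section{Proof of Theorems \ref{RH} and \ref{mahler}}

From now on $n=0$, so that $w=d^{-1/4}$ and $D=1$. We use two classical consequences of statement (1) of Theorem \ref{RH}:
\begin{equation}\label{littlewood}
\sum_{j\le y}\mu(j)\ll y^{\sigma+\epsilon},\qquad\frac1{\zeta(s)}\ll(1+|\Im s|)^\epsilon\quad(\Re s\ge\sigma+\epsilon).
\end{equation}
See \cite[\S14.2 and \S14.25]{T}, where the proofs given for $\sigma=\frac12$ apply to any $\sigma$. We begin with the criterion in terms of spacings.

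\begin{proof}[Proof that \textup{(1)} and \textup{(2)} are equivalent]
Put $K:=d^{1/6}$. Then $R=\kappa K^3$, where $\kappa=\kappa(r):=\pi\sqrt{6r}(1+r)^{-3/2}$ has its only critical point at $r=\frac12$. Given $f$ as in (2), define
\[g(y_1,y_2):=\frac1{y_1y_2}\int_{y_1y_2|y_1-y_2|<\kappa(r)\le y_1y_2(y_1+y_2)}f(r,y_1y_2\kappa^{-2/3})\frac{dr}{(1+r)^2}.\]
This function has compact support in $(0,\infty)^2$. It is smooth, because $\kappa'\ne0$ on the support of $f$, and the lower constraint is automatic near $y_1=y_2$. Let
\[\Phi(K):=\sum_{\gcd(k,k')=1}g(k/K,k'/K),\]
and let $\Phi_0(K)$ be the same sum over all pairs of positive integers. Apply Lemma \ref{zeros} on each side of $r=\frac12$. It shows that the left side of (2) is $K^{-2}\Phi(K)+O(K^{-3/2}\log^3K)$. By \eqref{limit}, statement (2) therefore says that, for every $f$,
\begin{equation}\label{Phi}
\Phi(K)=\frac{K^2}{\zeta(2)}\iint g+O(K^{\sigma+\epsilon}).
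\end{equation}
Here $K$ may be allowed to take all real values $K\ge1$, since $\Phi'(K)\ll K$ and consecutive values of $d^{1/6}$ differ by $O(K^{-5})$.

Assume (1), and let $E(y):=\Phi_0(y)-y^2\iint g$. For small $y$ we have $\Phi_0(y)=0$. By Poisson summation, $E$ and $E'$ decay faster than any power as $y\to\infty$. M\"obius inversion and \eqref{littlewood} show that the error in \eqref{Phi} is
\[\sum_{j\ge1}\mu(j)E(K/j)=\int_0^\infty\Big(\sum_{j\le K/y}\mu(j)\Big)E'(y)\,dy\ll K^{\sigma+\epsilon}.\]
This proves (2).

Conversely, assume (2), and suppose that $\zeta(\rho)=0$ with $\Re\rho>\sigma$. The function
\[Z(s):=\int_0^\infty\Phi_0(K)K^{-s-1}dK\]
continues holomorphically to $s\ne2$, and the corresponding transform of $\Phi$ is $Z(s)/\zeta(s)$. By \eqref{Phi}, the latter is holomorphic for $\Re s>\sigma$, $s\ne2$. Hence $Z(\rho)=0$ for every $f$. We construct an $f$ for which this fails.

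Take $f(r,v)=\chi_0(r)\chi_1(v^{-3}/A)$, where $\chi_0\in C_c^\infty(1,\infty)$, $\chi_1\in C_c^\infty(0,\infty)$, and $A$ is large. In the term $(k,k')$ of $Z(s)$, substitute $y=\kappa^2K^6/(kk')^3$. With $t=k'/k$, condition \eqref{active} becomes $-2<y-t-1/t\le2$. Using the symmetry in $k$ and $k'$, we find for $\Re s>2$ that
\[Z(s)=\frac13\int\chi_0(r)\kappa^{\frac{s-2}3}\frac{dr}{(1+r)^2}\cdot\sum_{k\ge1}k^{-s}\sum_{k'>k}\psi_s(k'/k),\]
where
\[\psi_s(t):=t^{-s/2}\int_{t+1/t-2}^{t+1/t+2}\chi_1(y/A)\,y^{-(s+4)/6}dy\qquad(t>1).\]
The function $\psi_s$ is smooth and supported on $t\asymp A$. By Poisson summation, the inner sum is $k\int\psi_s+O(k^{-1}\int|\psi_s''|)$. The double sum thus continues to $\Re s>0$, and its value at $\rho$ is
\begin{multline*}
\zeta(\rho-1)\int\psi_\rho+O\left(\int|\psi_\rho''|\right)\\
=A^{\frac{1-2\rho}3}\left(4\zeta(\rho-1)\int\chi_1(y)y^{-\frac{2(\rho+1)}3}dy+O(A^{-1})\right).
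\end{multline*}
Now $\zeta(\rho-1)\ne0$, since $-1<\Re(\rho-1)<0$. If $\chi_0$ and $\chi_1$ are nonnegative bump functions with sufficiently narrow supports, the two integrals involving them are nonzero. Then $Z(\rho)\ne0$ for large $A$, a contradiction.
\end{proof}

The remaining statements concern $r=1$, where
\[R=(3\pi^2d/4)^{1/2},\qquad\Lambda T=\sqrt{cd/2},\qquad\Lambda T^2=\tfrac23.\]

\begin{proof}[Proof that \textup{(1)} and \textup{(3)} are equivalent]
This time put $K:=d^{1/6}/\sqrt2$. The Hardy--Ramanujan formula gives $\log p(\lfloor d^{2/3}\rfloor)=\Lambda T/K+O(\log d)$. Write $y_+:=\max(y,0)$. By Lemma \ref{mean}, the integral in (3) is
\[\Lambda\int_0^1(u(\theta)-T/K)_+\,d\theta+O(\log^{10}d).\]
The set where $u_\gamma>T/K$ is empty unless $k<K$, and is then an interval about $\gamma$ of radius at most $\sqrt{T/k}$. These intervals are disjoint, because $TK^3=1/(\pi\sqrt6)$ and so
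\[kk'\left(\sqrt{T/k}+\sqrt{T/k'}\right)\le2\sqrt{TK^3}<1.\]
Integrating each parabola shows that the main term is $\frac89R^{1/2}\Psi(K)$, where
\[\Psi(K):=\sum_{k<K}\varphi(k)\left(\frac1k-\frac1K\right)^{3/2}\]
and $\varphi$ is Euler's function. Inserting the values of $c_1$ and $c_2$, we see that (3) is equivalent to
\begin{equation}\label{Psi}
\Psi(K)=\frac9{4\pi}K^{1/2}+\frac{\zeta(\frac12)}{\zeta(\frac32)}+O\left(K^{\sigma-\frac32+\epsilon}\right).
\end{equation}
As before, $K$ may be taken real, since $\Psi'(K)\ll K^{-1/2}$. For $\Re s>\frac12$,
\[\int_0^\infty\Psi(K)K^{-s-1}dK=\frac{\Gamma(s)\Gamma(\frac52)}{\Gamma(s+\frac52)}\cdot\frac{\zeta(s+\frac12)}{\zeta(s+\frac32)}.\]
The poles at $s=\frac12$ and $s=0$ correspond to the two main terms of \eqref{Psi}.

If (1) holds, this transform has no other poles in $\sigma-\frac32+\epsilon\le\Re s\le1$. It is $O(|\Im s|^{-3/2+\epsilon})$ there for $|\Im s|\ge1$, by \eqref{littlewood} and the bound $\zeta(s+\frac12)\ll|\Im s|$. Mellin inversion gives \eqref{Psi}. Conversely, \eqref{Psi} shows that there are no other poles with $\Re s>\sigma-\frac32$. A zero $\rho$ with $\Re\rho>\sigma$ would produce one at $\rho-\frac32$, because $\zeta(\rho-1)\ne0$. This completes the proof of Theorem \ref{RH}.
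\end{proof}

For the Mahler measure we need the Witten zeta function of $SU(3)$, normalized as
\[\zeta_3(s):=\sum_{k,k'\ge1}\big(kk'(k+k')\big)^{-s}.\]
By \cite[\S1.2]{Rom}, it is meromorphic on $\mathbb C$ and grows polynomially in vertical strips. Its only poles with $\Re s>0$ are simple poles at $\frac23$ and $\frac12$, with residues $\Gamma(\frac13)^3/(2\sqrt3\pi)$ and $\zeta(\frac12)$. Moreover, $\zeta_3(1)=2\zeta(3)$ and $\zeta_3(2)=\zeta(6)/3$.

\begin{Lemma}\label{growth}
For $\frac16+\epsilon\le\Re s\le3$ and $|\Im s|\ge1$, we have $\zeta_3(s)\ll_\epsilon|\Im s|^{5/3}$.
\end{Lemma}

\begin{proof}
We use Matsumoto's Mellin--Barnes representation (see \cite{Rom}). Writing $(1+k'/k)^{-s}$ as a Mellin--Barnes integral and moving the line past $z=0$ and $z=s-1$ gives
\begin{multline*}
\zeta_3(s)=\zeta(s)\zeta(2s)+\frac{\Gamma(2s-1)\Gamma(1-s)}{\Gamma(s)}\zeta(3s-1)\\
+\frac1{2\pi i}\int_{(2/3)}\frac{\Gamma(s+z)\Gamma(-z)}{\Gamma(s)}\zeta(2s+z)\zeta(s-z)\,dz.
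\end{multline*}
By continuation, this holds for $\frac16<\Re s<\frac53$. Take $s=\frac16+\epsilon+it$ with $\epsilon$ small and $t\ge1$. The first two terms are $O(t)$. In the integral, $\zeta(2s+z)\ll1$ and $\zeta(s-z)\ll t+|z|$. By Stirling's formula, the gamma quotient is $O(t^{2/3}|z|^{-7/6})$ for $-t\le\Im z\le0$, and it decays exponentially outside this range. So the integral is $O(t^{5/3})$. The Phragm\'en--Lindel\"of principle extends the bound to the strip.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mahler}]
By Lemma \ref{mean}, the left side is $d\log2+\Lambda\int_0^1u\,d\theta+O(\log^{10}d)$. By Lemma \ref{farey}, the integral of $u$ over an active interval is
\[Q(k,k'):=\frac{T(k+k')}{2(kk')^2}+\frac{T^2(k-k')^2}{4kk'}-\frac1{12(kk')^3}.\]
Comparing coefficients of powers of $T$ verifies that
\[Q(k,k+k')+Q(k+k',k')-Q(k,k')=\frac14\left(\frac1{kk'(k+k')}-T\right)^2.\]
We start from $Q(1,1)=T-\frac1{12}$ and add this identity over all intervals which are split. The result is
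\begin{align*}
\int_0^1u\,d\theta&=T-\frac1{12}+\frac14\sum_{\gcd(k,k')=1}\left(\frac1{kk'(k+k')}-T\right)_+^2\\
&=T-\frac1{12}+\frac1{2\pi i}\int_{(3)}\frac{\zeta_3(s)}{\zeta(3s)}\cdot\frac{T^{2-s}\,ds}{2s(s-1)(s-2)}.
\end{align*}
By \eqref{littlewood} and Lemma \ref{growth}, we may move the line to $\Re s=\sigma/3+\epsilon$, where the integral converges absolutely. The residues at $s=2$ and $s=1$ cancel $T-\frac1{12}$. Collecting those at $\frac23$ and $\frac12$ and using $\Lambda T^2=\frac23$, we obtain
\[\Lambda\int_0^1u\,d\theta=\frac{9\sqrt3\,\Gamma(\frac13)^3}{8\pi^3}R^{2/3}+\frac{8\zeta(\frac12)}{9\zeta(\frac32)}R^{1/2}+O\left(R^{\sigma/3+\epsilon}\right).\]
Since $R^2=3\pi^2d/4$, this is the theorem.
\end{proof}

\begin{rmk}
We do not obtain a converse to Theorem \ref{mahler}, because we cannot exclude that $\zeta_3(\rho/3)=0$ at a zero $\rho$ off the critical line. In Theorem \ref{RH} the corresponding factor is $\zeta(\rho-1)$, which does not vanish at any nontrivial zero.
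\end{rmk}

\end{document}
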